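\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\re}{Re}

\title{Exact Tracking Control for Multi-Agent Consensus with an Unknown Leader Input and Directed Variable Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study agents that must follow an active leader whose input is unknown and bounded by $\bar\delta$. Each agent measures only a weighted sum of output differences with its neighbors. The weights are unknown, the graph is directed, and it may switch arbitrarily fast. We construct a time-invariant local controller that makes the tracking error exactly zero in finite time, for dynamics of any order and without communication, provided that the graph stays connected. For integrator chains of order $\kappa\ge2$, under noise of size $\varepsilon$ and joint connectivity over windows of any length $T$, the same controller leaves an error $O(\varepsilon+\bar\delta T^\kappa)$, and no controller achieves a better order. For general linear agents, the error can be driven to zero if and only if the agents are stabilizable and strongly detectable; an auxiliary signal is exchanged only when outputs outnumber inputs. Finally, no time-invariant asymptotically stabilizing controller, linear or nonlinear, works for networks of all sizes.

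\medskip\noindent
\emph{Key words:} Multi-agent systems, active leader, unknown input, switching digraphs, finite-time tracking.
\end{abstract}

\section{Introduction}

Neighbor-based rules can coordinate a group of agents under very weak assumptions on the network, as long as all the agents know the dynamics of the common motion. For example, Jadbabaie, Lin, and Morse (2003) treated first-order agents on jointly connected graphs. Scardovi and Sepulchre (2009) synchronized linear agents without exponentially unstable modes on time-varying digraphs, by letting them exchange controller states. Grip, Saberi, and Stoorvogel (2015) dispensed with this exchange for minimum-phase agents on fixed graphs. Recently, Chen, Liu, and Huang (2026) allowed a mildly unstable autonomous leader on jointly connected undirected graphs.

A real leader, however, maneuvers without announcing its input, and often only its position can be sensed. Hong, Hu, and Gao (2006) formulated this problem for switching undirected graphs. Their distributed observer gives zero error if the leader's acceleration is known, but only a bounded error otherwise. It also needs the graph to be connected for a large enough share of the time. They left directed graphs and more complex agents for future work.

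The residual error can be removed by discontinuous feedback. Cao, Ren, and Meng (2010) gave first-order and second-order sliding-mode estimators. Li, Liu, Ren, and Xie (2013) treated linear agents that measure full relative states on an undirected graph. The closest result to ours is the distributed differentiator of Aldana-L\'opez, G\'omez-Guti\'errez, Usai, and Haimovich (2025), for which Aldana-L\'opez (2026) later gave a Lyapunov analysis at every order. It recovers any number of derivatives of the leader's output from one exchanged scalar per agent. It is an estimator, in which the measurement is injected into every integrator, and its convergence was proved for a fixed undirected graph. To our knowledge, exact tracking from relative positions alone under arbitrary directed switching has been open even for double integrators.

In this paper we solve that problem for agents of any order. Theorem~\ref{exact} gives exact tracking in finite time, with no dwell time and no communication, for a class that includes heterogeneous nonlinear agents with disturbances. Theorem~\ref{robust} bounds the error of the same controller when the measurements are noisy and the graph is only jointly connected, and Theorem~\ref{lower} shows that this bound has the best possible order. Theorem~\ref{linear} characterizes the linear agents that can track a leader with unknown input. The condition is the one that a single follower with a perfect link already needs. Theorem~\ref{size} shows that the dependence of the gains on the network size is unavoidable. Tegling, Bamieh, and Sandberg (2023) proved statements of this kind for linear consensus rules on fixed graphs; under switching, we obtain one for nonlinear dynamic controllers.

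\section{Problem Formulation}

The leader is labeled $0$ and the followers $1,\dots,n$. The network is given by measurable weights $a_{ii'}(t)\ge0$, $1\le i\le n$, $0\le i'\le n$, with $a_{ii}=0$. Agent $i'$ is a neighbor of agent $i$ at time $t$ if $a_{ii'}(t)>0$. No symmetry is assumed. After division by a known bound on the degrees, we have $\sum_{i'}a_{ii'}(t)\le1$. For a nonempty set $S\subseteq\{1,\dots,n\}$, put
\[
b_S(t)=\sum_{i\in S}\ \sum_{i'\in\{0,\dots,n\}\setminus S}a_{ii'}(t).
\]
Given $0<\mu<1$ and $T\ge0$, we call the network \emph{$(\mu,T)$-connected} if
\begin{equation}\label{conn}
\int_{t'}^{t''}b_S(t)\,dt\ge\mu\,(t''-t'-T)\qquad\text{for all such $S$ and all }0\le t'\le t''.
\end{equation}
This holds with $T=0$ if, at every time, each follower has a path to the leader along edges of weight at least $\mu$. In particular, arbitrary switching among finitely many digraphs rooted at the leader is covered. It holds with $T>0$ if such paths exist for the weights averaged over each window of length $T$. In that case the graph need not be connected at any instant.

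Agent $i$ has an output $y_i\in\mathbb R^m$. The only measurement of follower $i$ is
\begin{equation}\label{meas}
\zeta_i=\sum_{i'=0}^n a_{ii'}(t)(y_i-y_{i'})+\nu_i(t),\qquad\|\nu_i(t)\|\le\varepsilon .
\end{equation}
Throughout, $\|\cdot\|$ is the maximum norm. The follower knows neither the weights, nor the switching times, nor its own output.

We describe the agents through their tracking errors. Let $e_{ir1}$ be the $r$th component of $y_i-y_0$. For each \emph{channel} $r=1,\dots,m$ we assume that
\begin{equation}\label{model}
\dot e_{irj}=e_{ir,j+1}+w_{irj},\quad j=1,\dots,\kappa_r,\qquad e_{ir,\kappa_r+1}:=u_{ir},
\end{equation}
where $u_{ir}$ is the control. Let $e$ collect all the $e_{irj}$ with $j\le\kappa_r$, and let $\bar y$ collect all the $e_{ir1}$. The $w_{irj}$ are unknown measurable signals with
\begin{equation}\label{dist}
\begin{gathered}
|w_{irj}|\le G\|\bar y\|\quad(j<\kappa_r),\qquad
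|w_{ir\kappa_r}|\le\bar\delta+G(\|e\|+\chi),\\
\dot\chi=\alpha(\|\bar y\|-\chi),\qquad\chi(0)\ge0 .
\end{gathered}
\end{equation}
The constants $\bar\delta>0$ and $G\ge0$ are known, while $\alpha>0$ and $\chi(0)$ are not. The term $\bar\delta$ covers the leader's input and the followers' disturbances. The terms with $G$ cover linear or nonlinear drift, which may differ between agents, and $\chi$ accounts for stable internal dynamics.

The basic example, with $G=0$, is
\begin{equation}\label{chain}
y_i^{(\kappa)}=u_i\quad(i=1,\dots,n),\qquad\|y_0^{(\kappa)}\|\le\bar\delta .
\end{equation}
In Hong et al.\ (2006) the followers are single integrators and $\ddot y_0=a_0+\delta$, with $a_0$ known and $\|\delta\|\le\bar\delta$. If each follower generates its velocity command by integrating $a_0+u_i$, we obtain \eqref{model}--\eqref{dist} with $\kappa_r=2$ and $G=0$. General linear agents will be reduced to \eqref{model} by the following canonical form of Morse (1973).

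\begin{lem}\label{morse}
Let $B$ have full column rank and $C$ full row rank. There are matrices $F,H$ and bases of the state, input and output spaces in which the system $(A+BF+HC,B,C)$ is the direct sum of a block $\dot\psi=Z\psi$, without input or output, and of chains of scalar integrators. Each chain has an input that drives its last state, or has its first state as an output, or both.
\end{lem}

Our controller treats the channels separately, so we fix a channel and drop the index $r$. For parameters $L>0$ and $\Lambda\ge0$, define
\[
P(\rho)=\max\{L,\Lambda\rho\},\qquad
\omega(\rho)=\bigl(P(\rho)/\rho\bigr)^{1/\kappa},\qquad
\phi_j(p)=p\,\omega(|p|)^j
\]
for $\rho>0$, $p\neq0$ and $j=0,\dots,\kappa$. Thus $\phi_j$ is odd, and
\begin{equation}\label{phi}
\phi_j(p)=\max\{L^{j/\kappa}p^{1-j/\kappa},\ \Lambda^{j/\kappa}p\}\qquad(p>0).
\end{equation}
For $j<\kappa$ we set $\phi_j(0)=0$, which makes $\phi_j$ an increasing homeomorphism of $\mathbb R$. We let $\phi_\kappa(0)$ take any value in $[-L,L]$. If $\kappa\ge2$, follower $i$ uses
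\begin{itemize}
\item a local estimator with states $v_i,z_{i1},\dots,z_{i\kappa}$:
\begin{equation}\label{est}
\begin{aligned}
\dot v_i&=k\phi_1(\zeta_i)-\lambda_1\phi_1(v_i),\\
\dot z_{i1}&=z_{i2}+k\phi_1(\zeta_i),\\
\dot z_{ij}&=z_{i,j+1}+\lambda_j\phi_j(v_i),\quad j=2,\dots,\kappa,\qquad z_{i,\kappa+1}:=u_i;
\end{aligned}
\end{equation}
\item a feedback law:
\begin{equation}\label{law}
u_i=-\beta_\kappa\,\phi_\kappa\Bigl(\sum_{j=1}^{\kappa}\phi_{j-1}^{-1}(z_{ij}/\beta_{j-1})\Bigr).
\end{equation}
\end{itemize}
If $\kappa=1$, the controller \eqref{est}--\eqref{law} is understood to be $u_i=-k\phi_1(\zeta_i)$.

For $\Lambda=0$, the terms $\lambda_j\phi_j$ are those of Levant's (2003) differentiator, and \eqref{law} is a relay law of the type studied by Ding, Levant, and Li (2016). Using different growth rates near zero and near infinity follows Andrieu, Praly, and Astolfi (2008). The extra state $v_i$ is related to the filters of Levant and Livne (2020). What is specific to the network is the way these parts are connected, which confines the graph to a single first-order equation of the error system.

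The gains are chosen in the following order, with $\lambda_0=\beta_0=1$ and $j=1,\dots,\kappa$:
\begin{equation}\label{gains}
\begin{gathered}
\gamma=\Bigl(\frac{\mu}{10n}\Bigr)^2,\qquad\eta=\frac{\gamma^n}{4n},\qquad R=\kappa4^{\kappa+1},\qquad
N=\frac{12R^4}{\eta},\qquad\lambda_j=N^{\kappa+1-j}\lambda_{j-1},\\
k=\frac{2n(R\lambda_1+2)}{\mu\gamma^n},\qquad\theta=\frac{\gamma^n}{4^\kappa},\qquad
K=\max\Bigl\{\frac{2Rk}{\theta},\frac{2R\lambda_\kappa}{\theta},\frac{8\kappa R}{\eta\theta^2}\Bigr\},\qquad
\beta_j=K^j\beta_{j-1}.
\end{gathered}
\end{equation}
These values keep the proof short and are far from minimal. Let $C_0$ be the largest value of $2(R\lambda_\kappa+\beta_\kappa)$ over the channels, let $c$ be the smallest value of $\eta/(2k)$, and let $\bar\kappa=\max_r\kappa_r$. All the channels use
\begin{equation}\label{LL}
L=2\bar\delta,\qquad
\Lambda=\begin{cases}0,&G=0,\\ \max\{1,16C_0G\}^{\bar\kappa},&G>0.\end{cases}
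\end{equation}
The controller thus depends only on $n,\mu,\bar\delta,G$ and the orders $\kappa_r$. It does not depend on $T$ or $\varepsilon$.

A solution is an absolutely continuous function that satisfies the equations almost everywhere, for some measurable choice of the values $\phi_\kappa(0)$. If $w$ is a Carath\'eodory function of time and state, solutions exist by the standard theory of differential inclusions (Filippov, 1988), and linear growth rules out finite escape. The convergence results below hold for every solution.

Take
\[
s_i=e_{i1}-z_{i1},\qquad\xi_{i1}=s_i+v_i,\qquad\xi_{ij}=e_{ij}-z_{ij}\quad(2\le j\le\kappa),\qquad\xi_{i,\kappa+1}=0 .
\]
Then \eqref{model} and \eqref{est} give the error system
\begin{align}
\dot s_i&=\xi_{i2}+w_{i1}-k\phi_1(\zeta_i),\label{es}\\
\dot\xi_{ij}&=\xi_{i,j+1}+w_{ij}-\lambda_j\phi_j(v_i),\qquad v_i=\xi_{i1}-s_i,\qquad j=1,\dots,\kappa.\label{exi}
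\end{align}
For $\kappa=1$ we put $z_{i1}=\xi_{i2}=0$ and keep only \eqref{es}.

\section{Main Results}

We first prove a contraction property for one channel, and deduce the results for connected and jointly connected networks. We then turn to general linear agents and to the role of the network size. Call a channel \emph{normalized} if $\max\{L,\Lambda\}=1$.

\begin{lem}\label{lphi}
For $p>0$, $0<a\le1$ and $0\le j\le\kappa$,
\begin{equation}\label{hom}
a\,\phi_j(p)\le\phi_j(ap)\le a^{1-j/\kappa}\phi_j(p).
\end{equation}
In a normalized channel, $\min\{p,1\}\le\phi_j(p)\le\max\{p,1\}$ for $p>0$, and
\begin{equation}\label{slope}
\phi_j(p)-\phi_j(p')\ge(p-p')/R\qquad\text{for }j<\kappa,\quad-4^{\kappa+1}\le p'\le p\le4^{\kappa+1}.
\end{equation}
\end{lem}

\begin{proof}
Both terms in \eqref{phi} satisfy \eqref{hom}, hence so does their maximum. In a normalized channel $\phi_j(1)=1$, so the second claim follows from \eqref{hom}. For $j<\kappa$, both exponents in \eqref{phi} are at least $1/\kappa$. Therefore $\phi_j'(p)\ge\phi_j(p)/(\kappa p)\ge1/R$ for almost all $p\in(0,4^{\kappa+1}]$. As $\phi_j$ is odd and increasing, \eqref{slope} follows.
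\end{proof}

On a fixed undirected graph one can use the quadratic form of the Laplacian and differentiate $\zeta_i$. Neither tool is available here. We use instead a maximum of finitely many test functions. Put
\[
p_{ij}=\phi_{j-1}^{-1}(\xi_{ij}/\lambda_{j-1}),\qquad
q_{ij}=\phi_{j-1}^{-1}(z_{ij}/\beta_{j-1}),\qquad
\sigma_{ij}=q_{i1}+\dots+q_{ij}
\]
for $j=1,\dots,\kappa$, and $p_{i,\kappa+1}=0$. Also put
\[
c_l=\sum_{j=1}^{l}(1-\gamma^{n+1-j}),\qquad\text{so that}\quad(1-\gamma)l\le c_l\le l\quad(0\le l\le n).
\]
The \emph{test functions} are
\begin{equation}\label{tests}
\text{(I)}\ \ \pm\frac1{c_{|S|}}\sum_{i\in S}s_i,\qquad
\text{(II)}\ \ \pm\frac{p_{ij}-p_{i,j+1}}{4^j},\qquad
\text{(III)}\ \ \pm\frac{4^{j-1}}{\gamma^n}\,\sigma_{ij},
\end{equation}
over all nonempty $S$, all $i$, and $j=1,\dots,\kappa$. For $\kappa=1$ only type (I) is used. Let $V$ be their maximum. Sums of the largest states, which underlie type (I), were used for cut-balanced consensus by Hendrickx and Tsitsiklis (2013).

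\begin{lem}\label{lscale}
\emph{(a)} For each $\rho>0$, multiplying time by $\omega(\rho)$ and rescaling the variables turns a channel into a normalized one with the same gains \eqref{gains} and the same $\mu$. The quantities $V,\varepsilon,T,w_{ij}$ become $V/\rho$, $\varepsilon/\rho$, $T\omega(\rho)$, $w_{ij}/\phi_j(\rho)$.

\emph{(b)} In a normalized channel, $V\le1$ implies
\begin{equation}\label{box}
\begin{gathered}
|s_i|\le1,\qquad|p_{ij}|,|v_i|\le4^{\kappa+1},\qquad|\xi_{ij}|\le R\lambda_{j-1},\\
|z_{i1}|\le\gamma^n,\qquad|q_{ij}|,|\sigma_{ij}|\le1,\qquad|z_{ij}|\le\beta_{j-1}.
\end{gathered}
\end{equation}
For $\kappa\ge2$, the last bound also holds for $j=\kappa+1$.

\emph{(c)} In any channel, $V\le2\rho$ implies $|v_i|\le C_0\rho$ and $|e_{ij}|,|z_{ij}|\le C_0\phi_{j-1}(\rho)$ for $j\le\kappa$.
\end{lem}

\begin{proof}
(a) Divide $\zeta_i,\nu_i,v_i,s_i$ by $\rho$. Divide $e_{ij},z_{ij},\xi_{ij}$ by $\phi_{j-1}(\rho)$ for $j\le\kappa+1$, and $w_{ij}$ by $\phi_j(\rho)$. Since $\phi_j(\rho)=\omega(\rho)\phi_{j-1}(\rho)$, the equations keep their form, with $\phi_j(p)$ replaced by $\phi_j(\rho p)/\phi_j(\rho)$. This is the function \eqref{phi} with parameters $L/P(\rho)$ and $\Lambda\rho/P(\rho)$, whose maximum is $1$. The variables $p_{ij}$ and $q_{ij}$ are divided by $\rho$, hence so is $V$. Changing the time variable in \eqref{conn} gives the claim on $T$.

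(b) The sets $S=\{i\}$ give $|s_i|\le1$. Type (II) gives $|p_{ij}|\le4+\dots+4^\kappa\le4^{\kappa+1}-1$, and $v_i=p_{i1}-s_i$. Type (III) gives $|\sigma_{ij}|\le\gamma^n$, so $|q_{ij}|\le2\gamma^n\le1$, and $z_{i1}=\sigma_{i1}$. The remaining bounds follow from Lemma~\ref{lphi} and $u_i=-\beta_\kappa\phi_\kappa(\sigma_{i\kappa})$.

(c) Apply (a) with $2\rho$, then (b), and use $\phi_{j-1}(2\rho)\le2\phi_{j-1}(\rho)$.
\end{proof}

The function $V$ need not decrease along solutions. The next lemma, which is the main step, shows that it nevertheless contracts. Put $\vartheta=(1-3\eta)/(1-2\eta)\in(\frac12,1)$.

\begin{lem}\label{lcon}
Let the network be $(\mu,T)$-connected, with $\varepsilon=T=0$ if $\kappa=1$. Let $\rho>0$ satisfy
\begin{equation}\label{adm}
\varepsilon\le c\rho,\qquad T\omega(\rho)\le c .
\end{equation}
Suppose that $V(t_0)\le\rho$, and that $|w_{ij}|\le\phi_j(\rho)$ on $[t_0,t_1]$ for all $i,j$. Then $V<2\rho$ on $[t_0,t_1]$, and $V(t)\le\vartheta\rho$ whenever $t_0+2/\omega(\rho)\le t\le t_1$.
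\end{lem}

\begin{proof}
Apply Lemma~\ref{lscale}(a) with $\rho'=\rho/(1-2\eta)<2\rho$. The function $\omega$ is nonincreasing, the $\phi_j$ are nondecreasing, and $1/\omega(\rho')<2/\omega(\rho)$. We may therefore work in a normalized channel with
\[
V(t_0)\le1-2\eta,\qquad\varepsilon\le\gamma^n,\qquad kT\le\eta/2,\qquad|w_{ij}|\le1 .
\]
We must show that $V<2(1-2\eta)$ throughout, and that $V(t)\le1-3\eta$ for $t>t_0+1$.

Let first $\kappa\ge2$. Call $[t',t'']\subseteq[t_0,t_1]$ an \emph{excursion} of a test function $g$ if $V\le1$ and $g\ge1-4\eta$ on this interval. Write $\tau=t''-t'$. We claim that every excursion satisfies
\begin{equation}\label{exc}
\tau\le1,\qquad g(t'')\le g(t')+\eta .
\end{equation}

The claim implies the lemma. Let $[t_0,t^*]$ be the largest initial part of $[t_0,t_1]$ on which $V\le1$. Suppose that $g(t)\ge1-4\eta$ at some $t\le t^*$, and take the longest excursion $[t',t]$ of $g$ that ends at $t$. If $t'>t_0$, then $g(t')=1-4\eta$, so $g(t)\le1-3\eta$. If $t'=t_0$, then $g(t)\le1-\eta$ and $t\le t_0+1$. Hence $V\le1-\eta$ on $[t_0,t^*]$, which forces $t^*=t_1$. Moreover, $V(t)\le1-3\eta$ for $t>t_0+1$.

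We now prove \eqref{exc}. The equations are unchanged when all the signals change sign, so it is enough to take the plus signs in \eqref{tests}. The bounds \eqref{box} hold during an excursion.

\smallskip
\emph{Type (I).} Let $l=|S|$ and $\Delta=\gamma^{n-l}$. The numbers $4\eta c_l$, $|z_{i1}|$ and $\varepsilon$ are all at most $\gamma^n\le\gamma\Delta$. For $i\in S$, compare the sum over $S$ with the sum over $S\setminus\{i\}$. For a follower $i'\notin S$, compare it with the sum over $S\cup\{i'\}$. This gives
\[
s_i\ge(1-4\eta)c_l-c_{l-1}\ge1-2\gamma\Delta,\qquad
s_{i'}\le c_{l+1}-(1-4\eta)c_l\le1-\Delta+\gamma\Delta .
\]
Since $e_{i1}=s_i+z_{i1}$, we obtain
\[
1-3\gamma\Delta\le e_{i1}\le1+\gamma\Delta\quad(i\in S),\qquad
e_{i'1}\le1-\Delta+2\gamma\Delta\quad(i'\notin S).
\]
The last bound also holds for the leader, whose error is $0$. Thus $S$ is a tight cluster, well above all the other agents. For $i\in S$ put $b_i=\sum_{i'\notin S}a_{ii'}\in[0,1]$. Then \eqref{meas} gives
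\begin{equation}\label{zlow}
\zeta_i\ge(b_i-6\gamma)\Delta .
\end{equation}
If $b_i\ge6\gamma$, then \eqref{hom} yields $\phi_1(\zeta_i)\ge(b_i-6\gamma)\phi_1(\Delta)$. Otherwise, since $\kappa\ge2$, it yields $\phi_1(\zeta_i)\ge-\phi_1(6\gamma\Delta)\ge-\sqrt{6\gamma}\,\phi_1(\Delta)$. As $6\gamma+\sqrt{6\gamma}\le5\sqrt\gamma$, in both cases
\begin{equation}\label{philow}
\phi_1(\zeta_i)\ge(b_i-5\sqrt\gamma)\,\phi_1(\Delta).
\end{equation}
Because $5n\sqrt\gamma=\mu/2$, it follows that $\sum_{i\in S}\phi_1(\zeta_i)\ge(b_S-\mu/2)\phi_1(\Delta)$. Now sum \eqref{es} over $S$ and integrate. By \eqref{conn} and $\gamma^n\le\phi_1(\Delta)\le1$,
\[
c_l\bigl(g(t'')-g(t')\bigr)\le n(R\lambda_1+1)\tau-\tfrac12k\gamma^n\mu\tau+kT\le\tfrac12\eta-n\tau .
\]
Since $\frac12\le c_l\le n$, we get $g(t'')-g(t')\le\eta-\tau$. The left side is at least $-4\eta$, so $\tau\le5\eta\le1$.

\smallskip
\emph{Type (II).} We omit the index $i$. During the excursion $p_j-p_{j+1}\ge4^j/2$. Therefore
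\[
v-p_{j+1}=(p_j-p_{j+1})+(p_1-p_j)-s\ge\tfrac12 4^j-(4^{j-1}+\dots+4+1)\ge1 .
\]
For $j<\kappa$, equation \eqref{exi} reads $\dot\xi_j=w_j-\lambda_j(\phi_j(v)-\phi_j(p_{j+1}))$, and \eqref{slope} applies. For $j=\kappa$ we have $v\ge1$, so $\phi_\kappa(v)\ge1$. In both cases
\[
\dot\xi_j\le1-\lambda_j/R\le-\lambda_j/(2R).
\]
Hence $p_j$ decreases. Also, $|\xi_j|\le R\lambda_{j-1}$ gives $\tau\le4R^2N^{-(\kappa+1-j)}\le1$. If $j=\kappa$, then $g$ decreases and we are done. If $j<\kappa$, then $|\dot\xi_{j+1}|\le3R\lambda_{j+1}$. By \eqref{slope}, the variable $p_{j+1}$ changes by at most
\[
3R^2(\lambda_{j+1}/\lambda_j)\,\tau=3R^2N^{\kappa-j}\tau\le12R^4/N=\eta .
\]
So $g$ rises by at most $\eta$.

\smallskip
\emph{Type (III).} During the excursion $\sigma_j\ge2\cdot4^{-j}\gamma^n$. For $j<\kappa$ we also have $\sigma_{j+1}\le4^{-j}\gamma^n$. Hence $q_{j+1}\le-\theta$ and $z_{j+1}\le-\beta_j\theta$. For $j=\kappa$, the same bound on $z_{\kappa+1}=u$ follows from \eqref{law}.

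By \eqref{box}, all output errors are at most $2$ in size, so $|\zeta|\le5\le R$. The terms $k\phi_1(\zeta)$ and $\lambda_{j'}\phi_{j'}(v)$ in \eqref{est} are therefore bounded by $R\max\{k,\lambda_\kappa\}\le K\theta/2$. As $\beta_{j'}\ge K$ for $j'\ge1$, it follows that
\[
\dot z_j\le-\beta_j\theta/2,\qquad|\dot z_{j'}|\le2\beta_{j'}\quad(j'<j).
\]
Hence $q_j$ decreases, and $|z_j|\le\beta_{j-1}$ gives $\tau\le4/(\theta K^j)\le1$. By \eqref{slope}, each $q_{j'}$ with $j'<j$ changes by at most $2RK^{j'}\tau\le8R/(\theta K)$. So $\sigma_j$ rises by at most $8\kappa R/(\theta K)\le\eta\theta$, and $g$ rises by at most $\eta$. This proves \eqref{exc}.

\smallskip
It remains to treat $\kappa=1$, where $s_i=e_{i1}$ and $\varepsilon=T=0$. Suppose first that the normalized parameter $L$ is at most $\gamma^n$. Then $\Lambda=1$, $\phi_1(\Delta)=\Delta$, and $\phi_1(p)\ge p-\gamma\Delta$ for all $p$. Thus \eqref{zlow} again implies \eqref{philow}, and the proof above applies.

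Suppose now that $L>\gamma^n$, and let $W=\max_i|s_i|$. At almost every time with $W>0$, the derivative of $W$ equals that of each $|s_i|$ attaining the maximum. By symmetry, assume that $S=\{i:s_i=W\}$ is nonempty. By \eqref{conn}, $b_S\ge\mu$ almost everywhere. Some $i\in S$ thus has a neighbor outside $S$, and then $\zeta_i>0$. Therefore $\dot W\le1-kL\le-1$. So $W$ is nonincreasing and vanishes for $t\ge t_0+1$. Both conclusions follow from $W\le V\le W/(1-\gamma)$.
\end{proof}

\begin{thm}\label{exact}
Consider the agents \eqref{model}--\eqref{dist} with the controller \eqref{est}--\eqref{LL}. If the network is $(\mu,0)$-connected and $\varepsilon=0$, then $e$, the controller states and the controls are bounded, and there is a finite time $t_f$ such that
\[
e(t)=0,\qquad\text{and in particular}\quad y_i(t)=y_0(t),\qquad\text{for all }t\ge t_f .
\]
The controller states also vanish for $t\ge t_f$. The bounds and $t_f$ can be chosen uniformly over all such networks, all admissible $w$, and all initial values (including $\chi(0)$) in a bounded set.
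\end{thm}

\begin{proof}
From now on, $V$ is the maximum of the functions $V$ of the $m$ channels. The channels share $P$ and $\vartheta$; let $\omega_r$ be the function $\omega$ of channel $r$. Consider the property
\[
\mathcal H(\rho):\qquad V\le\rho\quad\text{and}\quad G\chi\le P(\rho)/4 .
\]
Put $h(\rho)=2\max_r(\rho/L)^{1/\kappa_r}$ if $\Lambda\rho\le L$, and add $\alpha^{-1}\ln4$ to this value otherwise. We claim the following.

\smallskip
($*$) \emph{If \eqref{adm} holds in every channel and $\mathcal H(\rho)$ holds at $t_0$, then $V<2\rho$ for all $t\ge t_0$, and $\mathcal H(\vartheta\rho)$ holds for all $t\ge t_0+h(\rho)$.}
\smallskip

Let $[t_0,t_1]$ be an interval on which $V\le2\rho$. We check the hypothesis of Lemma~\ref{lcon} on $w$. For $G=0$ it follows from $\bar\delta\le L$. For $G>0$, \eqref{LL} gives $\omega_r(\rho)\ge\max\{1,16C_0G\}$. By Lemma~\ref{lscale}(c),
\[
G\|\bar y\|\le GC_0\rho\le\rho\,\omega_r(\rho)^j\quad(j\ge1),\qquad
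G\|\bar y\|\le G\|e\|\le GC_0\max_r\frac{P(\rho)}{\omega_r(\rho)}\le\frac{P(\rho)}{16}.
\]
The first bound settles the case $j<\kappa_r$. The second bound and the equation for $\chi$ give
\begin{equation}\label{chi}
G\chi(t)\le\frac{P(\rho)}{16}\bigl(1+3e^{-\alpha(t-t_0)}\bigr)\le\frac{P(\rho)}4 .
\end{equation}
Hence $|w_{ir\kappa_r}|\le(\frac12+\frac1{16}+\frac14)P(\rho)\le P(\rho)=\phi_{\kappa_r}(\rho)$, as required.

Lemma~\ref{lcon} now gives $V(t_1)<2\rho$. So $V$ never reaches $2\rho$, and the lemma applies for every $t_1$. Since $1/\omega_r(\rho)\le(\rho/L)^{1/\kappa_r}$, we get $V\le\vartheta\rho$ for $t\ge t_0+h(\rho)$. If $\Lambda\rho\le L$, then $P(\vartheta\rho)=P(\rho)$, and the required bound on $\chi$ is \eqref{chi}. Otherwise, \eqref{chi} gives $G\chi\le P(\rho)/8\le P(\vartheta\rho)/4$ after a time $\alpha^{-1}\ln4$. This proves ($*$).

Choose $\rho_0$ so large that $\mathcal H(\rho_0)$ holds at time $0$. This is possible because $\Lambda>0$ whenever $G>0$. As $\varepsilon=T=0$, condition \eqref{adm} holds for every $\rho$, and we can apply ($*$) to $\rho_0,\vartheta\rho_0,\vartheta^2\rho_0,\dots$ in turn. The sum
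\[
t_f=\sum_{l\ge0}h(\vartheta^l\rho_0)
\]
is finite, since its terms eventually decay geometrically. Thus $V<2\rho_0$ at all times, and $V=0$ for $t\ge t_f$. Lemma~\ref{lscale}(c) completes the proof.
\end{proof}

In the setting of Hong et al.\ (2006), every follower therefore acquires the leader's position and velocity exactly, although the acceleration is unknown. If the chains \eqref{chain} are simulated in software and $y_i$ is broadcast, Theorem~\ref{exact} gives an exact distributed differentiator for switching digraphs.

We now allow noise and loss of connectivity. The controller is not retuned.

\begin{thm}\label{robust}
Let $\kappa_r\ge2$ for all $r$, and let the network be $(\mu,T)$-connected. If $G=0$, then $T$ is arbitrary; if $G>0$, assume that $T\le c\min_r\Lambda^{-1/\kappa_r}$. Put $E=\varepsilon+\bar\delta\max_rT^{\kappa_r}$. Then, after a finite time,
\[
\|y_i-y_0\|\le C_1E,\qquad|e_{irj}|\le C_1\phi_{j-1}(E)\quad(j\le\kappa_r),
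\]
where $\phi_{j-1}$ belongs to channel $r$, and $C_1$ depends only on $n$, $\mu$ and the orders. In particular, for the agents \eqref{chain},
\begin{equation}\label{acc}
\|y_i^{(j)}-y_0^{(j)}\|\le2C_1\,\bar\delta^{\,j/\kappa}\bigl(\varepsilon+\bar\delta T^\kappa\bigr)^{1-j/\kappa},\qquad j=0,\dots,\kappa-1 .
\end{equation}
\end{thm}

\begin{proof}
The case $E=0$ is Theorem~\ref{exact}. Otherwise put $\rho_*=2c^{-\bar\kappa}E$. For $\rho\ge\rho_*$ we have $\varepsilon\le c\rho$ and $T^{\kappa_r}L/\rho\le c^{\kappa_r}$. By assumption, $T^{\kappa_r}\Lambda\le c^{\kappa_r}$ as well. So \eqref{adm} holds in every channel. Start from a large $\rho_0\ge\rho_*$, and apply ($*$) as long as $\vartheta^l\rho_0\ge\rho_*$. The last application shows that $V\le\rho_*$ from some time on. Lemma~\ref{lscale}(c) and \eqref{hom} give the bounds with $C_1=2c^{-\bar\kappa}C_0$. For \eqref{acc}, use \eqref{phi} with $L=2\bar\delta$ and $\Lambda=0$.
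\end{proof}

For integrator chains, any positive share of connected time is thus enough, and so is joint connectivity alone. We next show that \eqref{acc} cannot be improved. In the negative results, a \emph{protocol} is any deterministic causal rule for computing the controls. If a protocol admits several solutions, the statements refer to a suitable one.

\begin{thm}\label{lower}
Consider scalar agents \eqref{chain} under any protocol that uses \eqref{meas} and arbitrary messages from the current neighbors among the followers. Fix $0\le j<\kappa$, and let $J=\limsup_{t\to\infty}\max_i|y_i^{(j)}-y_0^{(j)}|$.

\emph{(a)} On every network, some admissible leader motion and noise give $J\ge\bar\delta^{\,j/\kappa}\varepsilon^{1-j/\kappa}$.

\emph{(b)} Suppose that there are infinitely many disjoint intervals of length $T>0$, on each of which $b_S=0$ for some $S$. Then, even without noise, some admissible leader motion gives $J\ge\bar\delta T^{\kappa-j}/(\kappa-j)!$.
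\end{thm}

\begin{proof}
(a) For $\varepsilon>0$, take $y_0=\pm\varepsilon\sin((\bar\delta/\varepsilon)^{1/\kappa}t)$ and $\nu_i=a_{i0}y_0$. The leader's output cancels in \eqref{meas}, so the followers move in the same way for both signs. One of the signs gives the bound.

(b) Let $y_0^{(\kappa)}$ be a constant $\pm\bar\delta$ on each of the intervals, and zero elsewhere. At the end of an interval, the states of the agents in its set $S$ do not depend on the sign used in that interval. The two possible values of $y_0^{(j)}$ differ by $2\bar\delta T^{\kappa-j}/(\kappa-j)!$. Choose the worse sign for each interval in turn.
\end{proof}

Outages as in (b) occur among $(\mu,T)$-connected networks. For instance, join each follower to the leader with weight $1$, and switch all edges off for a time $T$ in each period of length $T/(1-\mu)$. Hence \eqref{acc} is optimal in $\varepsilon$, $\bar\delta$ and $T$, up to a factor that depends on $n$, $\mu$ and $\kappa$. Moreover, suppose that the network switches among finitely many graphs with a dwell time. By Theorems~\ref{exact} and~\ref{lower}(b), the error of the agents \eqref{chain} can then be driven to zero if and only if the graph is rooted at the leader from some time on.

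We turn to general linear agents
\begin{equation}\label{lin}
\dot x_i=Ax_i+Bu_i,\qquad y_i=Cx_i,\qquad i=0,\dots,n,
\end{equation}
where $B\ne0$ has full column rank and $C$ has full row rank. The leader's input is unknown and satisfies $\|u_0\|\le\bar u$ with a known $\bar u>0$. Following Hautus (1983), we call \eqref{lin} \emph{strongly detectable} if
\begin{equation}\label{rank}
\begin{pmatrix}A-sI&B\\C&0\end{pmatrix}\quad\text{has full column rank whenever }\re s\ge0 .
\end{equation}
This places no restriction on the spectrum of $A$ or on the relative degree.

\begin{thm}\label{linear}
Let $\varepsilon=0$.

\emph{(a)} Suppose that $(A,B)$ is stabilizable and \eqref{rank} holds. For all $n$ and $\mu$, there is a time-invariant local controller with which $x_i-x_0\to0$ for all initial states, all admissible $u_0$ and all $(\mu,0)$-connected networks. If there are as many outputs as inputs, the controller uses only $\zeta_i$, and $y_i=y_0$ after a finite time. Otherwise it also uses one sum of the form \eqref{meas} for an auxiliary output of the controllers.

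\emph{(b)} If either condition fails, then no protocol achieves $x_1-x_0\to0$ for all initial states and all admissible $u_0$, even if it knows $y_0$ and the states of all the followers.
\end{thm}

\begin{proof}
(a) Use the coordinates of Lemma~\ref{morse}. A change of output basis commutes with the sum in \eqref{meas}, and \eqref{rank} is unchanged when $A$ is replaced by $A+BF+HC$. A chain without output would violate \eqref{rank} for every $s$. An eigenvalue of $Z$ with nonnegative real part would violate it too. So every chain has an output, and $Z$ is Hurwitz.

Let the columns of $B'$ be the unit vectors of the last states of the chains without input. Choose $K_0$ such that $A+BK_0$ is Hurwitz. Follower $i$ supplies the missing inputs in software, by running
\[
\dot{\hat x}_i=(A+BK_0)\hat x_i+B'u_i',\qquad u_i=u_i''-K_0\hat x_i .
\]
Its auxiliary output is $C\hat x_i$, and we put $\hat x_0=0$. If there are as many outputs as inputs, then $B'$ is empty, and we simply take $\hat x_i=0$. The variable $\bar x_i=x_i+\hat x_i-x_0$ satisfies
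\begin{equation}\label{xbar}
\dot{\bar x}_i=(A+BF+HC)\bar x_i+B(u_i''-u_0-F\bar x_i)+B'u_i'-HC\bar x_i .
\end{equation}
The follower has access to \eqref{meas} for the outputs $y_i+C\hat x_i$, whose tracking errors are $C\bar x_i$.

Split $\bar x_i$ into the chain states $e_i$ and the remaining block $\psi_i$. By \eqref{xbar}, the chain states obey \eqref{model} with controls $(u_i'',u_i')$. The term $HC\bar x_i$ is bounded by a multiple of $\|\bar y\|$, while $u_0$ and $F\bar x_i$ enter only the last equation of a chain. Also, $\dot\psi_i-Z\psi_i$ is a linear function of $C\bar x_i$. Choose $\alpha>0$ such that $e^{\alpha t}\|e^{Zt}\|$ is bounded, and put $\chi(0)=\max_i\|\psi_i(0)\|$. By variation of constants, $\|\psi_i\|$ is at most a fixed multiple of $\chi$. Thus \eqref{dist} holds, with $\bar\delta$ proportional to $\bar u$ and with $G$ determined by $(A,B,C)$.

Apply Theorem~\ref{exact}. For $t\ge t_f$ we have $e_i=0$ and $C\bar x_i=0$, so $\psi_i\to0$ exponentially. The last equations of the chains driven by $u_i'$ contain no component of the term $B(u_i''-u_0-F\bar x_i)$. They therefore give $u_i'=0$ for almost all $t\ge t_f$. Hence $\hat x_i\to0$, and $x_i-x_0=\bar x_i-\hat x_i\to0$.

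(b) If $(A,B)$ is not stabilizable, then $x_1-x_0$ has a nondecaying mode that no input affects. Suppose that \eqref{rank} fails at $s$, with a kernel vector $(x_*,u_*)\neq0$. Since $B$ is injective, $x_*\ne0$. Scale the vector so that $d:=\re x_*\ne0$ and $\|u_*\|\le2\bar u/3$. Then
\[
x^*(t)=\re(e^{st}x_*),\qquad u^*(t)=\re(e^{st}u_*)
\]
is a trajectory of \eqref{lin} with zero output. If $\re s=0$, the two leader motions $\pm x^*$ are admissible and cannot be distinguished. Their difference does not tend to zero, so one of them is not tracked.

If $\re s>0$, choose $h>0$ such that $\varrho=e^{sh}$ is real and at least $3$. For $l\ge1$, let $x^{[l]}$ be the trajectory that equals $\varrho^{-l}x^*$ on $[0,lh]$ and has zero input afterwards. For any signs $\epsilon_l=\pm1$, the motion $x_0=\sum_l\epsilon_lx^{[l]}$ is admissible, because its input at time $t$ is at most
\[
\|u_*\|\sum_{l\ge t/h}\varrho^{t/h-l}\le\tfrac32\|u_*\|\le\bar u .
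\]
The output $y_0$ on $[0,lh]$ depends only on $\epsilon_1,\dots,\epsilon_{l-1}$, and hence so does $x_1(lh)$. The $l$th term contributes $\epsilon_ld$ to $x_0(lh)$, and all later terms together contribute at most $\|d\|/2$. We can therefore choose the signs one after another so that $\|x_1(lh)-x_0(lh)\|\ge\|d\|/2$ for every $l$.
\end{proof}

Our gains depend on $n$, just as the gain of Hong et al.\ (2006) depends on the smallest eigenvalue of the network matrices. The last theorem shows that this is a feature of the problem. Consider scalar agents \eqref{chain} with $\kappa\ge2$, $y_0\equiv0$ and $\varepsilon=0$. Let all the followers use the same time-invariant controller
\begin{equation}\label{any}
(\dot z_i,u_i)\in\mathcal F(z_i,\zeta_i),
\end{equation}
where $z_i$ has any finite dimension and $\mathcal F$ is any set-valued map. Write $X=(y,\dot y,\dots,y^{(\kappa-1)},z)$. We say that \eqref{any} \emph{stabilizes a single link} if the loop with $\zeta=y$ has a solution on $[0,\infty)$ from each initial state, and all its solutions satisfy $\|X(t)\|\le\Gamma(\|X(0)\|,t)$ for one function $\Gamma$ of class $\mathcal{KL}$. The requirement that the controller state return to rest excludes adaptive gains that only increase.

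\begin{thm}\label{size}
Suppose that \eqref{any} stabilizes a single link. For every $E>0$ there are a number $n$, a $(\frac14,0)$-connected network in which each follower has at most two neighbors at a time, and a closed-loop solution such that $\max_iy_i(t)\ge E$ for all $t\ge0$.
\end{thm}

\begin{proof}
We first let each agent follow a fictitious target, and then realize the targets as averages of neighbors. If $\zeta=y-Y(t)$ with $Y$ affine in $t$, then $X-(Y,\dot Y,0,\dots,0)$ solves the single-link loop, because $\kappa\ge2$. We call this difference the deviation.

Put $U=20\Gamma(2,0)$. Choose integers $M\ge\max\{2,E\}$ and then $n>2M+1$ such that
\[
\Gamma\Bigl(U+1,\frac{M-1}U\Bigr)\le\frac1{20},\qquad
\Gamma\Bigl(2M+U+\Gamma(2,0),\frac{n-2M-1}U\Bigr)\le1 .
\]
Give agent $i$ the phase $\pi_i(t)=(Ut+i)\bmod n$ and the target
\[
Y_i=\begin{cases}\pi_i,&0\le\pi_i<2M,\\ \pi_i-\frac32,&2M\le\pi_i<2M+1,\\ 0,&2M+1\le\pi_i<n.\end{cases}
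\]
Start it from $X=0$ at time $-i/U$, and drive it with $\zeta_i=y_i-Y_i$.

Suppose that $\|X\|\le1$ at phase $0$. The deviation is then at most $U+1$, so it is at most $\frac1{20}$ for phases in $[M-1,2M)$. Just after the jump of the target at phase $2M$, it is at most $2$. Hence $|\dot y_i-U|\le\Gamma(2,0)$ during the next $1/U$ units of time, in which $y_i-\pi_i$ changes by at most $\frac1{20}$. At phase $2M+1$ we have $\|X\|\le2M+U+\Gamma(2,0)$, so $\|X\|\le1$ again at the end of the cycle. By induction,
\begin{equation}\label{slot}
|y_i-\pi_i|\le\tfrac1{10}\qquad\text{whenever }M-1\le\pi_i<2M+1 .
\end{equation}

At each time the phases are spaced one unit apart. Exactly one agent, the front, has its phase in $[2M,2M+1)$, and its output is at least $2M-\frac1{10}\ge E$. By \eqref{slot}, each $Y_i$ is a convex combination of the outputs of at most two other agents:
\begin{itemize}
\item If $\pi_i<M$, use the leader and the front. The leader has weight at least $1-M/(2M-\frac1{10})\ge\frac14$.
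\item If $M\le\pi_i<2M$, use the agents with phases $\pi_i\pm1$. Both weights are at least $\frac14$.
\item If $i$ is the front, use the agents with phases $\pi_i-1$ and $\pi_i-2$. Both weights are at least $\frac14$.
\item If $\pi_i\ge2M+1$, use the leader alone.
\end{itemize}
Take these coefficients as the weights $a_{ii'}(t)$; they are piecewise continuous. Then \eqref{meas} equals $y_i-Y_i$, so the trajectories we constructed solve the network equations. Each follower has an edge of weight at least $\frac14$ to the leader or to an agent of smaller phase. The network is therefore $(\frac14,0)$-connected.
\end{proof}

\section{Conclusions}

An active leader with an unknown bounded input can be tracked exactly from summed relative outputs, on directed networks that switch arbitrarily fast. For linear agents, this is possible precisely under stabilizability and strong detectability. For integrator chains, the same controller attains the optimal order of error under noise and joint connectivity, and its dependence on the network size cannot be removed within the class of time-invariant stabilizing controllers.

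Three questions remain. The gains \eqref{gains} are very large, and their least possible growth with $n$ is not determined here. Theorem~\ref{robust} does not cover channels of order one. Finally, we do not know whether the auxiliary signal in Theorem~\ref{linear} can always be avoided when outputs outnumber inputs.

\section*{References}
\begin{description}\small
\item Aldana-L\'opez, R. (2026). Abstract homogeneous chains: a Lyapunov framework for high-order sliding modes in multi-agent systems, arXiv:2609.12250.

\item Aldana-L\'opez, R., G\'omez-Guti\'errez, D., Usai, E., \& Haimovich, H. (2025). Exact leader estimation: a new approach for distributed differentiation, {\it Int. J. Robust and Nonlinear Control}, doi:10.1002/rnc.7901; arXiv:2502.09529.

\item Andrieu, V., Praly, L., \& Astolfi, A. (2008). Homogeneous approximation, recursive observer design, and output feedback, {\it SIAM J. Control and Optimization}, {\it 47}(4), 1814--1850.

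\item Cao, Y., Ren, W., \& Meng, Z. (2010). Decentralized finite-time sliding mode estimators and their applications in decentralized finite-time formation tracking, {\it Systems \& Control Letters}, {\it 59}, 522--529.

\item Chen, Y., Liu, T., \& Huang, J. (2026). Leader-following consensus over jointly connected switching networks is achievable for exponentially unstable linear systems, arXiv:2602.07975.

\item Ding, S., Levant, A., \& Li, S. (2016). Simple homogeneous sliding-mode controller, {\it Automatica}, {\it 67}, 22--32.

\item Filippov, A. F. (1988). {\it Differential Equations with Discontinuous Righthand Sides}, Dordrecht: Kluwer.

\item Grip, H. F., Saberi, A., \& Stoorvogel, A. A. (2015). Synchronization in networks of minimum-phase, non-introspective agents without exchange of controller states: homogeneous, heterogeneous, and nonlinear, {\it Automatica}, {\it 54}, 246--255.

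\item Hautus, M. L. J. (1983). Strong detectability and observers, {\it Linear Algebra and its Applications}, {\it 50}, 353--368.

\item Hendrickx, J. M., \& Tsitsiklis, J. N. (2013). Convergence of type-symmetric and cut-balanced consensus seeking systems, {\it IEEE Trans. Automatic Control}, {\it 58}(1), 214--218.

\item Hong, Y., Hu, J., \& Gao, L. (2006). Tracking control for multi-agent consensus with an active leader and variable topology, {\it Automatica}, {\it 42}(7), 1177--1182.

\item Jadbabaie, A., Lin, J., \& Morse, A. S. (2003). Coordination of groups of mobile autonomous agents using nearest neighbor rules, {\it IEEE Trans. Automatic Control}, {\it 48}(6), 988--1001.

\item Levant, A. (2003). Higher-order sliding modes, differentiation and output-feedback control, {\it Int. J. Control}, {\it 76}(9--10), 924--941.

\item Levant, A., \& Livne, M. (2020). Robust exact filtering differentiators, {\it European J. Control}, {\it 55}, 33--44.

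\item Li, Z., Liu, X., Ren, W., \& Xie, L. (2013). Distributed tracking control for linear multiagent systems with a leader of bounded unknown input, {\it IEEE Trans. Automatic Control}, {\it 58}(2), 518--523.

\item Morse, A. S. (1973). Structural invariants of linear multivariable systems, {\it SIAM J. Control}, {\it 11}(3), 446--465.

\item Scardovi, L., \& Sepulchre, R. (2009). Synchronization in networks of identical linear systems, {\it Automatica}, {\it 45}(11), 2557--2562.

\item Tegling, E., Bamieh, B., \& Sandberg, H. (2023). Scale fragilities in localized consensus dynamics, {\it Automatica}, {\it 153}, 111046.
\end{description}

\end{document}
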